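\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
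\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{Semidualizing Modules over Toric and Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders asked whether a ring with a nice singularity, for instance a rational one, has only trivial semidualizing modules.
Tensor products show that some restriction is needed, and we consider isolated singularities.
We prove that the answer is yes for all isolated toric singularities.
In fact, a normal toric ring has only trivial semidualizing modules as soon as two adjacent rays of its cone are Gorenstein.
The answer is also yes for standard graded isolated log terminal singularities.
For isolated rational singularities, it is no in every dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is a field, and a \emph{cone} is a pointed, full-dimensional, rational polyhedral cone $\sigma\subset\RR^d$.
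Its \emph{toric ring} $\kk[\sigma\cap\ZZ^d]$ is a Cohen--Macaulay normal domain, spanned by the monomials $t^x$ with $x\in\sigma\cap\ZZ^d$.
When $\sigma$ is the cone over a lattice polytope, this is the Ehrhart ring of the polytope.

A finitely generated module $C$ over a Noetherian ring $R$ is \emph{semidualizing} if the homothety map $R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)=0$ for all $i>0$.
The notion goes back to Foxby \cite{Foxby} and Vasconcelos \cite{Vasconcelos}.
If $R$ is Cohen--Macaulay with canonical module $\omega_R$, then $R$ and $\omega_R$ are semidualizing, and they are called \emph{trivial}.
Rings with a nontrivial semidualizing module were characterised homologically in \cite{JLS}, but the condition is hard to test on a given ring.
Sanders therefore posed the following problem.

\begin{question}[{\cite[Question 1]{Sanders}}]\label{q:sanders}
If a ring has a nice (for example, rational) singularity, does it have only trivial semidualizing modules?
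\end{question}

The answer is yes for rational surface singularities, because they have minimal multiplicity (see \cite{Sanders}).
It is also yes for determinantal rings \cite{SW07}, for Veronese subrings of power series rings \cite{CD}, and for nonmodular cyclic quotient singularities whose generator has an eigenvalue of full order \cite[Proposition 4.1]{Sanders}.
Ladder determinantal rings are treated in \cite{SSS}, and numerical semigroup rings in \cite{CGK}.

Taken literally, Question~\ref{q:sanders} fails for a simple reason.
If $T$ and $T'$ are non-Gorenstein graded rational singularities, then $\omega_T\otimes_\kk T'$ is a nontrivial semidualizing module over $T\otimes_\kk T'$.
Such a ring is never an isolated singularity, so the substance of the question lies in the isolated case.
We settle that case for toric singularities, for standard graded log terminal singularities and for rational singularities.

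Section~\ref{sec:prelim} collects the facts we need on semidualizing modules and on divisorial ideals of toric rings.

Section~\ref{sec:toric} deals with toric rings.
We call a ray of $\sigma$ with primitive generator $r$ \emph{Gorenstein} if the ring $\kk[\sigma\cap\ZZ^d][t^{-r}]$ is Gorenstein, and we call two rays \emph{adjacent} if they span a face.
Our main result shows that a condition at just two rays controls all semidualizing modules.

\begin{theorem}[Theorem~\ref{thm:toric} and Corollary~\ref{cor:toric}]\label{thm:intro1}
If $\sigma$ has two adjacent Gorenstein rays, then $\kk[\sigma\cap\ZZ^d]$ has only trivial semidualizing modules.
In particular, Question~\ref{q:sanders} has a positive answer for all isolated toric singularities, over any field.
\end{theorem}

The theorem also covers nearly Gorenstein toric rings and the Ehrhart ring of any lattice polytope with two adjacent smooth vertices.
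The word ``adjacent'' cannot be dropped (Example~\ref{ex:sharp}).
The arguments of \cite{SW07,CD,Sanders} use explicit generators of the divisorial ideals of the rings in question.
Ours uses only an identity between Hilbert series, read along lattice lines parallel to the two rays, and it puts no restriction on the class group.

In Section~\ref{sec:isolated}, we leave the toric setting and work over $\CC$.
Log terminal singularities are understood to be $\QQ$-Gorenstein.

\begin{theorem}[Theorem~\ref{thm:klt}]\label{thm:intro2}
A standard graded $\CC$-algebra with an isolated log terminal singularity has only trivial semidualizing modules.
\end{theorem}

The last result shows that ``log terminal'' can be replaced neither by ``rational'' nor by ``rational and log canonical''.

\begin{theorem}[Theorem~\ref{thm:rational}]\label{thm:intro3}
For every $d\ge3$, there is a $d$-dimensional standard graded $\CC$-algebra with an isolated rational singularity and a nontrivial semidualizing module.
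For odd $d$, it can be chosen log canonical.
\end{theorem}

Hence Question~\ref{q:sanders} holds for isolated rational singularities exactly in dimensions at most two.
We do not decide it for arbitrary isolated log terminal singularities; see Question~\ref{q:klt}.

\section{Preliminaries and basic lemmas}\label{sec:prelim}

\subsection{Semidualizing modules}

In this subsection, $R$ is a positively graded Cohen--Macaulay normal domain, finitely generated over $R_0=\kk$, with graded maximal ideal $\mm$.
We write $C^\dagger=\Hom_R(C,\omega_R)$.

\begin{proposition}[see \cite{Christensen,JLS,SW07}]\label{prop:basic}
Let $C$ be a semidualizing $R$-module.
\begin{enumerate}
\item $C$ is reflexive of rank one and maximal Cohen--Macaulay.
\item $C^\dagger$ is semidualizing and $C^{\dagger\dagger}\cong C$.
\item $\Tor_i^R(C,C^\dagger)=0$ for $i>0$, and evaluation $C\otimes_RC^\dagger\to\omega_R$ is an isomorphism.
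\item If $R$ is Gorenstein, then $C\cong R$.
\end{enumerate}
\end{proposition}

Every divisor class of $R$ contains a graded ideal, and $R$ and $R_\mm$ have the same class group \cite[\S10]{Fossum}.
So we may take $C$ to be graded, and our results hold equally for $R_\mm$.
We also use that being semidualizing is preserved by flat base change and by reduction modulo a regular sequence, and that it descends along faithfully flat maps \cite{SWnotes}.

We write $H_M$ for the Hilbert series of a graded module $M$.
The next identity is standard; compare \cite{ABS}.

\begin{lemma}\label{lem:hilbert}
If $C$ is a graded semidualizing module, then $H_C\,H_{C^\dagger}=H_R\,H_{\omega_R}$.
The same holds for any multigrading of $R$ and $C$ refining the given grading.
\end{lemma}

\begin{proof}
Let $E$ be the minimal graded free resolution of $C$, and let $B$ be the alternating generating series of its basis elements.
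Then $H_C=B\,H_R$.
By Proposition~\ref{prop:basic}(3), $E\otimes_RC^\dagger$ resolves $\omega_R$, so $H_{\omega_R}=B\,H_{C^\dagger}$.
\end{proof}

All our examples come from the following well-known construction; compare \cite{JLS}.

\begin{lemma}\label{lem:construction}
Let $T$ and $T'$ be non-Gorenstein standard graded Cohen--Macaulay $\kk$-algebras, and let $S$ be the quotient of $T\otimes_\kk T'$ by a regular sequence of linear forms.
Then $S$ has a nontrivial semidualizing module.
\end{lemma}

\begin{proof}
The module $\omega_T\otimes_TS$ is obtained from $\omega_T$ by a flat base change and a reduction modulo a regular sequence, so it is semidualizing.
Its minimal number of generators is the type of $T$.
This lies strictly between $1$ and the type of $S$, which is the product of the types of $T$ and $T'$.
\end{proof}

\subsection{Cones and divisorial ideals}

Let $R=\kk[\sigma\cap\ZZ^d]$ and let $\FF$ be the set of facets of $\sigma$.
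For $F\in\FF$, let $n_F\colon\ZZ^d\to\ZZ$ be the primitive inner normal.
A \emph{ridge} is a face of codimension two; it lies in exactly two facets.
For $a\in\ZZ^\FF$, put
\[
P_a=\{x\in\RR^d: n_F(x)\ge a_F\text{ for all }F\in\FF\},\qquad H_a=\sum_{x\in P_a\cap\ZZ^d}t^x,
\]
and let $I_a$ be the span of the monomials occurring in $H_a$.
We call $a$ \emph{principal along} a face $\tau$ if there is $m\in\ZZ^d$ with $a_F=n_F(m)$ for all $F\supseteq\tau$.
For $\tau=\{0\}$ we simply say \emph{principal}.

Every reflexive module of rank one is isomorphic to some $I_a$, and $I_a\cong I_b$ if and only if $a-b$ is principal.
Moreover, $\Hom_R(I_a,I_b)=I_{b-a}$, and $\omega_R=I_\one$ with $\one=(1,\dots,1)$; see \cite[Chapters 4 and 6]{BG}.

\begin{definition}
We call $(a,b)$ a \emph{semidualizing pair} if $I_a$ is semidualizing and $a+b-\one$ is principal.
\end{definition}

This notion is symmetric in $a$ and $b$, and it is unaffected by adding principal vectors to $a$ or $b$.
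The module $I_a$ is trivial if and only if $a$ or $b$ is principal.
By Lemma~\ref{lem:hilbert}, a semidualizing pair satisfies
\begin{equation}\label{eq:hilbert}
H_a\,H_b=H_0\,H_{a+b}.
\end{equation}

For a face $\tau$, let $\sigma/\tau$ be the image of $\sigma$ in $\RR^d/\RR\tau$, with the image lattice.
Its facets correspond to the facets $F\supseteq\tau$, with the same normals.

\begin{lemma}\label{lem:localise}
A semidualizing pair $(a,b)$ for $\sigma$ restricts to one for $\sigma/\tau$.
In particular, $a$ and $b$ are principal along every Gorenstein ray.
\end{lemma}

\begin{proof}
Inverting the monomials of $\tau$ turns $R$ into a Laurent polynomial ring over the toric ring of $\sigma/\tau$.
It turns $I_a$ into the extension of the divisorial ideal given by $(a_F)_{F\supseteq\tau}$.
Now use flat base change, faithfully flat descent and Proposition~\ref{prop:basic}(4).
\end{proof}

\section{Semidualizing modules of toric rings}\label{sec:toric}

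The goal of this section is the following theorem.

\begin{theorem}\label{thm:toric}
If $\sigma$ has two adjacent Gorenstein rays, then $\kk[\sigma\cap\ZZ^d]$ has only trivial semidualizing modules.
\end{theorem}

We fix a semidualizing pair $(a,b)$ and must show that $a$ or $b$ is principal.
First we extract the conditions that \eqref{eq:hilbert} imposes along one ray.
Combining them for two adjacent rays shows that $I_a$ or $I_b$ has finite order in the class group.
Finally, we treat classes of finite order.

\subsection{Conditions along a ray}\label{subsec:ray}

Let $d\ge2$, and let $r$ be the primitive generator of a ray along which $a$ and $b$ are principal.
After subtracting principal vectors, we assume in this subsection that $a_F=b_F=0$ whenever $r\in F$.
Let $\FF_r$ be the set of facets not containing $r$.
For $F\in\FF_r$, put
\[
h_F=n_F(r)>0,\qquad v_F=n_F/h_F,\qquad \alpha_F=a_F/h_F,\qquad \beta_F=b_F/h_F .
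\]
Let $c\in\{0,a,b,a+b\}$, and let $x$ be a lattice point of $\sigma+\RR r$.
For an integer $k$, we have $x+kr\in P_c$ if and only if $k$ is at least
\[
\psi_c(x)=\ceil{\max_{F\in\FF_r}\bigl(c_F/h_F-v_F(x)\bigr)} .
\]
Let $\bar\sigma$ be the image of $\sigma$ in $\RR^d/\RR r$, and let $\bar S$ be its monoid of lattice points.
The functions $f=\psi_a-\psi_0$ and $g=\psi_b-\psi_0$ are bounded and invariant under translation by $r$, so they are functions on $\bar S$.
For a function $u$ on $\bar S$, we write $[u]=\sum_{y\in\bar S}u(y)z^y$.
These series lie in the domain $\RR[[\bar S]]$.

\begin{lemma}\label{lem:moments}
We have $\psi_{a+b}-\psi_b=\psi_a-\psi_0$ and $[1]\,[fg]=[f]\,[g]$.
\end{lemma}

\begin{proof}
Choose a splitting $\ZZ^d=\ZZ^{d-1}\oplus\ZZ r$, put $s=t^r$, and regard $\psi_c$ as a function on $\bar S\subset\ZZ^{d-1}$.
Then $(1-s)H_c=[s^{\psi_c}]$, and \eqref{eq:hilbert} becomes
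\[
[s^{\psi_a}]\,[s^{\psi_b}]=[s^{\psi_0}]\,[s^{\psi_{a+b}}].
\]
The coefficient of each $z^y$ is a Laurent polynomial in $s$, so we may put $s=e^\eta$ and expand in $\eta$.
The linear terms give $[1]\,[\psi_a+\psi_b-\psi_0-\psi_{a+b}]=0$, which proves the first claim.
Writing $\psi=\psi_0$, the quadratic terms then give
\[
\tfrac12[1]\bigl[(\psi+f)^2+(\psi+g)^2\bigr]+[\psi+f][\psi+g]
=\tfrac12[1]\bigl[\psi^2+(\psi+f+g)^2\bigr]+[\psi][\psi+f+g].
\]
This simplifies to the second claim.
\end{proof}

We now evaluate the first identity near facets and near ridges.
Put
\[
\varphi_\alpha(v)=\ceil{\alpha-v}-\ceil{-v}.
\]
This function has period $1$.
If $\alpha\in\frac1h\ZZ$, then its mean over $\frac1h\ZZ/\ZZ$ is $\alpha$.
It is constant if $\alpha\in\ZZ$.
If $0<\alpha<1$, it equals $1$ when the fractional part of $v$ is less than $\alpha$, and $0$ otherwise.

\begin{lemma}\label{lem:facet}
For each $F\in\FF_r$, at least one of $\alpha_F,\beta_F$ is an integer.
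\end{lemma}

\begin{proof}
Take $x\in\ZZ^d$, and add to it a large multiple of a lattice point in the relative interior of $F$.
This leaves $v_F(x)$ unchanged, moves $x$ into $\sigma+\RR r$, and makes $F$ attain each maximum in the definition of the $\psi_c$.
So Lemma~\ref{lem:moments} gives
\[
\ceil{\alpha_F-v}+\ceil{\beta_F-v}=\ceil{-v}+\ceil{\alpha_F+\beta_F-v}\qquad\text{for all }v\in\tfrac1{h_F}\ZZ.
\]
This identity depends only on $\alpha_F$ and $\beta_F$ modulo $\ZZ$.
If neither is an integer, we may assume $0<\beta_F\le\alpha_F<1$.
Then $v=\alpha_F$ gives $0=1$.
\end{proof}

\begin{corollary}\label{cor:dim2}
If $d=2$, then in every semidualizing pair one member is principal.
In any dimension, along each ridge one member of a semidualizing pair is principal.
\end{corollary}

\begin{proof}
If $d=2$, then every vector in $\ZZ^\FF$ is principal along each ray, and $\FF_r$ consists of a single facet $F$.
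If $\alpha_F\in\ZZ$, then $a$ is principal with $m=\alpha_Fr$, and similarly for $b$.
The second statement follows from Lemma~\ref{lem:localise}.
\end{proof}

From now on $d\ge3$.
Let $\rho=F\cap G$ be a ridge with $F,G\in\FF_r$, and put
\[
\psi^\rho_c(x)=\ceil{\max\{c_F/h_F-v_F(x),\ c_G/h_G-v_G(x)\}} .
\]
Adding to $x$ a large multiple of a lattice point in the relative interior of $\rho$, we obtain from Lemma~\ref{lem:moments} that
\begin{equation}\label{eq:ridge}
\psi^\rho_{a+b}(x)-\psi^\rho_b(x)=\psi^\rho_a(x)-\psi^\rho_0(x)\qquad\text{for all }x\in\ZZ^d .
\end{equation}

\begin{lemma}\label{lem:ridge}
Let $\rho=F\cap G$ be a ridge with $F,G\in\FF_r$.
\begin{enumerate}
\item If $b$ is principal along $\rho$ and $\beta_F\ne\beta_G$, then $\varphi_{\alpha_F}(v_F(x))=\varphi_{\alpha_G}(v_G(x))$ for all $x\in\ZZ^d$.
\item In all cases, $\alpha_F=\alpha_G$ or $\beta_F=\beta_G$.
\end{enumerate}
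\end{lemma}

\begin{proof}
(1) Choose $m\in\ZZ^d$ with $v_F(m)=\beta_F$ and $v_G(m)=\beta_G$.
Then $\psi^\rho_{c+b}(x)=\psi^\rho_c(x-m)$ for $c=0,a$.
So \eqref{eq:ridge} says that $\psi^\rho_a-\psi^\rho_0$ is invariant under translation by $m$.
Evaluate it at $x\pm Mm$, where $M$ is a large multiple of $h_Fh_G$.
Since $\beta_F\neq\beta_G$, one sign gives $\varphi_{\alpha_F}(v_F(x))$ and the other gives $\varphi_{\alpha_G}(v_G(x))$.

(2) By Corollary~\ref{cor:dim2} and symmetry, we may assume that $b$ is principal along $\rho$.
If $\beta_F\ne\beta_G$, then averaging (1) over $\ZZ^d/h_Fh_G\ZZ^d$ gives $\alpha_F=\alpha_G$.
\end{proof}

The second identity of Lemma~\ref{lem:moments} enters only through the next lemma.

\begin{lemma}\label{lem:laplace}
Suppose that $\lambda,\mu\in\RR$ satisfy $(\alpha_F-\lambda)(\beta_F-\mu)=0$ for all $F\in\FF_r$.
Then either $\alpha_F=\lambda$ for all $F\in\FF_r$, or $\beta_F=\mu$ for all $F\in\FF_r$.
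\end{lemma}

\begin{proof}
The images $\bar F$ of the facets $F\in\FF_r$ subdivide $\bar\sigma$, and $\bar F$ is the locus where $v_F$ is smallest among the $v_G$.
On $\bar F$, outside a bounded distance from its boundary, we have $f=\varphi_{\alpha_F}\circ v_F$ and $g=\varphi_{\beta_F}\circ v_F$.
These are periodic functions with means $\alpha_F$ and $\beta_F$, and one of them is constant by Lemma~\ref{lem:facet}.
Hence the mean of $(f-\lambda)(g-\mu)$ there is $(\alpha_F-\lambda)(\beta_F-\mu)=0$.

Lemma~\ref{lem:moments} implies $[1]\,[(f-\lambda)(g-\mu)]=[f-\lambda]\,[g-\mu]$.
Let $\xi$ lie in the interior of the dual cone of $\bar\sigma$.
Substitute $z^y=e^{-\xi(y)/M}$, divide each of the four series by $M^{d-1}$, and let $M\to\infty$.
The series are Riemann sums, and in the limit we obtain
\[
0=\Bigl(\sum_{F\in\FF_r}(\alpha_F-\lambda)\int_{\bar F}e^{-\xi(y)}\,dy\Bigr)\Bigl(\sum_{F\in\FF_r}(\beta_F-\mu)\int_{\bar F}e^{-\xi(y)}\,dy\Bigr).
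\]
Both factors are analytic in $\xi$ on a connected open set, so one of them vanishes identically.
The claim follows from the injectivity of the Laplace transform.
\end{proof}

\subsection{Conditions along two adjacent rays}

Let $d\ge3$, and let $r,r'$ be the primitive generators of two Gorenstein rays spanning a face $\varepsilon$.
By Lemma~\ref{lem:localise}, there are $m,m'\in\ZZ^d$ with $a_F=n_F(m)$ for $F\ni r$ and $a_F=n_F(m')$ for $F\ni r'$.
All $n_F$ with $F\supseteq\varepsilon$ vanish on $m-m'$, so $m-m'\in\QQ r+\QQ r'$.
Hence the lines $m+\QQ r$ and $m'+\QQ r'$ meet in a point $p$.
In the same way, $b$ gives a point $q$.
Thus
\[
p,q\in(\ZZ^d+\QQ r)\cap(\ZZ^d+\QQ r'),
\]
and the numbers
\[
a^\circ_F=a_F-n_F(p),\qquad b^\circ_F=b_F-n_F(q)
\]
vanish whenever $F$ contains $r$ or $r'$.
If we normalise $a$ and $b$ at $r$ as in Subsection~\ref{subsec:ray}, then $p=\lambda r$ and $q=\mu r$ for some $\lambda,\mu\in\QQ$, and
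\begin{equation}\label{eq:centre}
\alpha_F=\lambda+\frac{a^\circ_F}{n_F(r)},\qquad \beta_F=\mu+\frac{b^\circ_F}{n_F(r)}\qquad\text{for }F\in\FF_r .
\end{equation}
The analogous formulas hold at $r'$.

The \emph{slope} of a facet $F\not\supseteq\varepsilon$ is $s_F=n_F(r')/n_F(r)\in[0,\infty]$.
A \emph{chain} is a sequence of such facets $F_0,\dots,F_l$ in which consecutive members meet in a ridge and
\[
\infty=s_{F_0}>s_{F_1}>\dots>s_{F_l}=0 .
\]
In a chain, only $F_0$ contains $r$ and only $F_l$ contains $r'$.

\begin{lemma}\label{lem:chain}
Every facet $F\not\supseteq\varepsilon$ belongs to a chain.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection with kernel $\RR r+\RR r'$.
Then $\pi(F)$ has dimension $d-2$.
Faces of codimension at least three, and ridges on which $\pi$ is not injective, have images of smaller dimension.
Choose $x$ in the relative interior of $F$ with $\pi(x)$ outside all these images.

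The plane $x+\RR r+\RR r'$ meets $\sigma$ in an unbounded polygon with recession cone $\varepsilon$.
Each edge of the polygon lies in exactly one facet, each vertex lies in the relative interior of a ridge, and one edge lies in $F$.
List the edges in order, from the one parallel to $r$ to the one parallel to $r'$.
By convexity, the corresponding facets form a chain.
\end{proof}

\begin{proposition}\label{prop:finite}
We have $a^\circ=0$ or $b^\circ=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:centre} and Lemma~\ref{lem:laplace}, it is enough to show that $a^\circ_Fb^\circ_F=0$ for every facet $F$.
Suppose not, and take a chain through a facet violating this.
Let $F=F_i$ be the last violating member, so that $0<i<l$, and let $G=F_{i+1}$.
By symmetry we may assume $a^\circ_G=0$.

Since $a^\circ_F\ne0$, Lemma~\ref{lem:ridge}(2) at $r$ gives
\[
\frac{b^\circ_F}{n_F(r)}=\frac{b^\circ_G}{n_G(r)} .
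\]
In particular $b^\circ_G\neq0$, so $r'\notin G$.
Hence Lemma~\ref{lem:ridge}(2) also applies at $r'$, and it gives $b^\circ_F/n_F(r')=b^\circ_G/n_G(r')$.
Dividing the two equations yields $s_F=s_G$, a contradiction.
\end{proof}

\subsection{Classes of finite order}

We keep the notation of the previous subsection.
By Proposition~\ref{prop:finite} and symmetry, we may assume $a^\circ=0$, that is, $a_F=n_F(p)$ for all $F$.
If $p\in\ZZ^d$, then $a$ is principal.
So we assume that $p$ has order $N\ge2$ modulo $\ZZ^d$.
As $r$ and $r'$ are primitive, we have
\[
L:=\ZZ^d+\ZZ p=\ZZ^d+\ZZ\,\frac rN=\ZZ^d+\ZZ\,\frac{r'}N .
\]
Every $n_F$ takes integer values on $L$.

In \eqref{eq:centre} we now have $\alpha_F=\lambda\notin\ZZ$, so $\beta_F\in\ZZ$ for all $F\in\FF_r$ by Lemma~\ref{lem:facet}.
Taking a facet that contains $r'$ but not $r$, we get $\mu\in\ZZ$, that is, $q\in\ZZ^d$.
Subtracting a principal vector from $b$, we may assume $q=0$.
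Applying the same argument at $r'$, we arrive at the following situation:
\begin{equation}\label{eq:b}
\begin{gathered}
b_F=0\text{ if $F$ contains $r$ or $r'$},\\
n_F(r)\mid b_F\text{ for }F\in\FF_r,\qquad n_F(r')\mid b_F\text{ for }F\in\FF_{r'} .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:last}
Let $F,G$ be consecutive members of a chain, with $b_F\ne0$, $b_G=0$ and $s_G<s_F\le1$.
Then $s_F=1$, $s_G=0$ and $n_F(r)=n_G(r)=N$.
Moreover, there is an integer $c$ such that $n_G\equiv c\,n_F\pmod N$ on $\ZZ^d$.
\end{lemma}

\begin{proof}
Normalise $a$ so that $p=\theta r$ with $0<\theta<1$; the denominator of $\theta$ is $N$.
Then $\alpha_F=\alpha_G=\theta$, while $\beta_G=0$ and $\beta_F$ is a nonzero integer.
Put $\delta=s_F-s_G\in(0,1]$ and $\rho=F\cap G$.
We will use that a nonempty proper interval in $\ZZ/h\ZZ$ is not invariant under any nonzero translation.

We first show that $a$ is not principal along $\rho$.
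Suppose that it is.
Then $(v_F,v_G)$ has the same image on $L$ as on $\ZZ^d$, so \eqref{eq:ridge} holds for all $x\in L$.
It reads
\[
\varphi_\theta\bigl(\min\{v_F(x)-\beta_F,\,v_G(x)\}\bigr)=\varphi_\theta\bigl(\min\{v_F(x),\,v_G(x)\}\bigr).
\]
Therefore $\varphi_\theta(v_F(x))=\varphi_\theta(v_G(x))$ whenever $v_F(x)-v_G(x)$ lies between $0$ and $\beta_F$.
Let $e$ be an integer with the same sign as $\beta_F$ and with $|e|\delta\le N$.
We may take $x=(er'+ir)/N$ for any $i\in\ZZ$.
Here $v_F(x)=(es_F+i)/N$, so $\varphi_\theta(v_F(x))=1$ exactly when $\floor{es_F}+i$ lies in $\{0,\dots,\theta N-1\}$ modulo $N$, and likewise for $G$.
As $i$ is arbitrary, we conclude that
\begin{equation}\label{eq:floors}
\floor{es_F}\equiv\floor{es_G}\pmod N .
\end{equation}
Now choose $e$ with the sign of $\beta_F$ and of least absolute value such that $\floor{es_F}\neq\floor{es_G}$.
Since $s_F,s_G\in[0,1]$, these two integers differ by exactly $1$.
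By minimality $(|e|-1)\delta<1$, so $|e|\delta<2\le N$.
This contradicts \eqref{eq:floors}.

By Corollary~\ref{cor:dim2}, $b$ is therefore principal along $\rho$.
Lemma~\ref{lem:ridge}(1) gives $\varphi_\theta\circ v_F=\varphi_\theta\circ v_G$ on $\ZZ^d$.
The group of periods of the left side is the kernel of $n_F$ modulo $h_F$, and similarly for the right side.
Hence $h_F=h_G=:h$, and $n_G\equiv c\,n_F\pmod h$ for a unit $c$, which we take in $\{1,\dots,h-1\}$.
Furthermore, multiplication by $c$ preserves the interval $J=\{0,\dots,k-1\}\subset\ZZ/h\ZZ$, where $k=\theta h$.

If $c=1$, then $v_F-v_G$ is integral on $\ZZ^d$.
It vanishes on $r$, so it is integral on $L$.
But its value at $r'/N$ is $\delta/N\in(0,\frac12]$.
So $c\ne1$.
Since $cJ=J$, we have
\[
1=|(J+1)\setminus J|=|(J+c)\setminus J|=\min\{k,\ h-k,\ c,\ h-c\}.
\]
If $k=h-1$, then $c$ fixes the complement $\{-1\}$ of $J$, which forces $c=1$.
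If $c=h-1$ and $k\ge2$, then $1\in J$ gives $-1\in J$, which is false.
Thus $k=1$, and so $h=N$.
Finally, $s_F=n_F(r'/N)$ and $s_G=n_G(r'/N)$ are integers, whence $s_F=1$ and $s_G=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The case $d=2$ is Corollary~\ref{cor:dim2}.
For $d\ge3$, we have reduced to the situation \eqref{eq:b}, and we claim that $b=0$.

Suppose not, and take a chain $F_0,\dots,F_l$ on which $b$ does not vanish.
Let $F_i$ and $F_j$ be its first and last members with $b\ne0$, so that $0<i\le j<l$.
If $s_{F_j}\le1$, then Lemma~\ref{lem:last} applies to $F_j,F_{j+1}$ and gives $s_{F_j}=1$.
If $s_{F_i}\ge1$, then the same lemma, with $r$ and $r'$ interchanged, applies to $F_i,F_{i-1}$ and gives $s_{F_i}=1$.
Since $s_{F_i}\ge s_{F_j}$, at least one of these cases occurs, and then so does the other.
Therefore the chain is $F_0,F,F_2$ with $b_F\neq0$, and
\[
n_F(r)=n_{F_2}(r)=N,\qquad n_F(r')=n_{F_0}(r')=N .
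\]
Moreover, there are integers $c,c'$ such that $n_{F_2}\equiv c\,n_F$ and $n_{F_0}\equiv c'n_F$ modulo $N$ on $\ZZ^d$.

The form $\ell=n_{F_0}+n_{F_2}-n_F$ vanishes on $r$ and $r'$, and $\ell\equiv(c+c'-1)n_F\pmod N$ on $\ZZ^d$.
There is a point $x=(r'+er)/N\in\ZZ^d$ with $e\in\ZZ$.
It satisfies $n_{F_0}(x)=1$, so $n_F(x)$ is a unit modulo $N$.
As $\ell(x)=0$, we get $c+c'-1\equiv0\pmod N$.
Hence $N$ divides all values of $\ell$ on $\ZZ^d$, and also on $L$, because $\ell(r)=0$.

On the other hand, $a+b-\one$ is principal, so there is $w\in L$ with $n_G(w)=1-b_G$ for all facets $G$.
Then $\ell(w)=1+b_F$, and $N\mid b_F$ by \eqref{eq:b}.
So $N\nmid\ell(w)$, a contradiction.
\end{proof}

Recall that a vertex of a lattice polytope is \emph{smooth} if the primitive edge directions at that vertex form a lattice basis.

\begin{corollary}\label{cor:toric}
The following rings have only trivial semidualizing modules:
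\begin{enumerate}
\item toric rings that are Gorenstein on the punctured spectrum, in particular isolated toric singularities and nearly Gorenstein toric rings;
\item Ehrhart rings of lattice polytopes with two adjacent smooth vertices, in particular those of all smooth polytopes.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The ring is regular if $d\le1$.
Otherwise $\sigma$ has a two-dimensional face, and all rays are Gorenstein.
Nearly Gorenstein rings are Gorenstein on the punctured spectrum by \cite{HHS}.

(2) The localisation at the ray through a smooth vertex is regular.
\end{proof}

Two Gorenstein rays that are not adjacent do not suffice.

\begin{example}\label{ex:sharp}
Let $T$ and $T'$ be defined by the $2\times2$ minors of generic $2\times3$ matrices $(x_{ij})$ and $(y_{ij})$.
They are Cohen--Macaulay of dimension $4$ and are not Gorenstein.
Put
\[
R=(T\otimes_\kk T')/(x_{11}-y_{11},\ x_{22}-y_{22}).
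\]
The ring $T/(x_{11},x_{22})$ has dimension $2$, so $T$ is free over $\kk[x_{11},x_{22}]$, and likewise for $T'$.
Hence $R$ is free over $\kk[x_{11},x_{22}]$ and has dimension $6$.
In particular, the two linear forms are a regular sequence, and $R$ has a nontrivial semidualizing module by Lemma~\ref{lem:construction}.

Each of $R[x_{11}^{-1}]$ and $R[x_{22}^{-1}]$ is a localised polynomial ring modulo $x_{12}x_{21}-y_{12}y_{21}$, hence normal and Gorenstein.
The locus $x_{11}=x_{22}=0$ has codimension two, so the graded Cohen--Macaulay ring $R$ is a normal domain.
It is defined by differences of monomials, so it is toric.
The $x_{11}$-axis and the $x_{22}$-axis lie in its spectrum and give two Gorenstein rays.
\end{example}

\section{Isolated log terminal and rational singularities}\label{sec:isolated}

In this section $\kk=\CC$, and $R$ is a standard graded normal domain of dimension $d\ge2$ with an isolated singularity.
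Thus $X=\Proj R$ is smooth of dimension $n=d-1$, and we write $H$ for its hyperplane class.
By \cite[Lemma 3.1]{Kollar}, $R$ is log terminal (respectively, log canonical) if and only if $-K_X\sim_\QQ AH$ with $A>0$ (respectively, $A\ge0$).
By \cite{Flenner,Watanabe}, $R$ is rational if and only if it is Cohen--Macaulay and $a(R)<0$.
Log terminal singularities are rational.

\subsection{Log terminal singularities}

\begin{theorem}\label{thm:klt}
If $R$ is log terminal, then it has only trivial semidualizing modules.
\end{theorem}

For a polynomial $p$, we write $p^*(t)=t^{\deg p}p(1/t)$.
We need a form of the classical Pad\'e approximation of $t^\alpha$.

\begin{lemma}\label{lem:pade}
Let $\alpha>0$, and let $p\in\RR[t]$ have degree $k$ and constant term $1$.
Suppose that $t^\alpha p^*(t)-p(t)$ vanishes to order at least $d$ at $t=1$.
Then $d\le2k+1$.
If $d=2k+1\ge3$ and $\alpha<1$, then
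\[
p^*(0)>1\qquad\text{and}\qquad p(1)=\prod_{m=1}^k\frac{2(2m-1)}{m-\alpha}.
\]
\end{lemma}

\begin{proof}
Write the function as $\sum_ec_et^e$, where $e$ runs over $\{0,\dots,k\}\cup\{\alpha,\dots,\alpha+k\}$ and $c_0=-1$.
The vanishing means that $\sum_ec_ee^i=0$ for $0\le i<d$.
By the Vandermonde determinant, $d$ is less than the number of exponents, so $d\le2k+1$.

In the case of equality, the solution is unique up to a scalar, and $c_e$ is proportional to $\prod_{e'\ne e}(e-e')^{-1}$.
So the coefficient of $t^i$ in $p$ is
\[
\frac{c_i}{c_0}=\binom{k+\alpha}{i}\binom{k-\alpha}{k-i}\Big/\binom{k-\alpha}{k}.
\]
For $i=k$ this exceeds $1$.
Vandermonde's convolution gives $p(1)=\binom{2k}{k}/\binom{k-\alpha}{k}$, which is the stated product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klt}]
If $d=2$, then $X=\PP^1$ and $R$ is toric, so let $d\ge3$.
Since $X$ is Fano, $\Pic X$ is free abelian and numerical equivalence agrees with linear equivalence \cite[Proposition 2.1.2]{IP}.

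Suppose that $C$ is a nontrivial semidualizing module, and put $C'=C^\dagger$.
Shift both so that they start in degree $0$.
Then
\[
C=\bigoplus_kH^0(X,D+kH),\qquad C'=\bigoplus_kH^0(X,D'+kH)
\]
for nonzero effective divisors $D$ and $D'$.
We have $C\otimes_RC'\cong\omega_R(j)$, where $j=-a(R)\ge1$, and $D+D'\sim K_X+jH$.

\smallskip
\emph{Step 1: $D$ and $D'$ are proportional to $H$.}
For a divisor $E$, let $H_E(t)=\sum_{k\ge0}h^0(E+kH)t^k$.
The function $1/(1-e^{-y})-1/y$ is holomorphic at $0$.
So Hirzebruch--Riemann--Roch and Serre vanishing give
\begin{equation}\label{eq:RR}
H_E(e^{-x})=\int_X\frac{e^E\td(X)}{x-H}+(\text{a function holomorphic at }x=0),
\end{equation}
where $1/(x-H)=\sum_iH^ix^{-i-1}$.
Lemma~\ref{lem:hilbert} says that $H_DH_{D'}=H_0H_{D+D'}$.
We compare Laurent coefficients, in the manner of \cite{ABS}.
The coefficients of $x^{2-2d}$ give
\[
(D\cdot H^{n-1})(D'\cdot H^{n-1})=(D\cdot D'\cdot H^{n-2})\,H^n .
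\]
As $D'\equiv(j-A)H-D$, this becomes $(D\cdot H^{n-1})^2=(D^2\cdot H^{n-2})H^n$.
By the Hodge index theorem, $D\equiv\alpha H$ and $D'\equiv\alpha'H$ with $\alpha,\alpha'\in\QQ$.
Here $\alpha,\alpha'>0$ and $\alpha+\alpha'=j-A$.

\smallskip
\emph{Step 2: the numerator of the Hilbert series factors.}
Write $H_M=h_M(t)/(1-t)^d$.
Then $\deg h_R=d-j$ and $h_C(1)=h_R(1)=H^n$.
By duality, $h_{C'}=h_C^*$ and $h_{\omega_R(j)}=h_R^*$, so $h_Ch_C^*=h_Rh_R^*$.
Write $h_R=pq$ and $h_C=p_1q$ in $\QQ[t]$, with $p,p_1$ coprime and $p(0)=q(0)=1$.
Then $p_1p_1^*=pp^*$, so $p$ divides $p_1^*$ and has the same degree.
Since $p_1(1)=p(1)\neq0$, we get $p_1=p^*$.
Thus
\[
h_R=pq,\qquad h_C=p^*q,\qquad h_{C'}=pq^* .
\]

By \eqref{eq:RR} and Step 1, the function $e^{-\alpha x}H_D(e^{-x})-H_0(e^{-x})$ differs by a holomorphic function from
\[
\int_X\td(X)\,\frac{e^{-\alpha(x-H)}-1}{x-H},
\]
which is itself holomorphic at $x=0$.
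Hence $t^\alpha h_C-h_R=q\,(t^\alpha p^*-p)$ vanishes to order at least $d$ at $t=1$.
As $q(1)\ne0$, so does $t^\alpha p^*-p$.
The same holds for $t^{\alpha'}q^*-q$.

Lemma~\ref{lem:pade} gives $\deg p,\deg q\ge(d-1)/2$, while $\deg p+\deg q=d-j$.
Therefore $j=1$ and $\deg p=\deg q=k$, where $n=2k$.
In particular $\alpha+\alpha'=1-A<1$.
The second part of Lemma~\ref{lem:pade} now gives $h^0(D)=p^*(0)>1$, likewise $h^0(D')>1$, and
\begin{equation}\label{eq:degree}
H^n=p(1)q(1)=\prod_{m=1}^k\frac{4(2m-1)^2}{(m-\alpha)(m-\alpha')} .
\end{equation}

\smallskip
\emph{Step 3: the contradiction.}
Write $H=wB$ with $B\in\Pic X$ primitive and $w\ge1$.
Then $D=uB$ and $D'=u'B$ with positive integers satisfying $u+u'\le w-1$, and $H^n\ge w^{2k}$.
The first factor in \eqref{eq:degree} is less than $4/(1-\alpha-\alpha')\le4w$.
Each other factor is less than $4(2m-1)^2/(m(m-1))\le18$.
For $w\ge5$ this would give $H^n<w^{2k}$.
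Hence $w\le4$, and by symmetry we may assume $u=1$.

We finish by exhibiting torsion in the tensor product, as in \cite{Sanders}.
Let $s_1,s_2\in H^0(X,D)$ be linearly independent.
Then
\[
s_1\otimes s_1^{u'-1}s_2-s_2\otimes s_1^{u'}
\]
is a nonzero element of $H^0(X,D)\otimes_\CC H^0(X,D')=(C\otimes_RC')_0$, and it maps to zero in $\omega_R(j)$.
This contradicts Proposition~\ref{prop:basic}(3).
\end{proof}

\subsection{Rational singularities}

\begin{theorem}\label{thm:rational}
For every $d\ge3$, there is a $d$-dimensional standard graded $\CC$-algebra with an isolated rational singularity and a nontrivial semidualizing module.
For odd $d$, it can be chosen log canonical.
\end{theorem}

\begin{proof}
If $d$ is odd, let $T$ be the second Veronese subring of a polynomial ring in $d$ variables; then $a(T)=-(d+1)/2$.
If $d=2m\ge4$, let $T$ be the coordinate ring of the Segre variety $\PP^{m-1}\times\PP^m$; then $a(T)=-(m+1)$.
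In both cases, $T$ is a $d$-dimensional non-Gorenstein Cohen--Macaulay ring with an isolated singularity, and $2a(T)+d<0$.

Let $R$ be the quotient of $T\otimes_\CC T$ by $d$ general linear forms.
It is Cohen--Macaulay of dimension $d$, and it has a nontrivial semidualizing module by Lemma~\ref{lem:construction}.
The variety $\Proj(T\otimes_\CC T)$ is smooth outside two copies of $\Proj T$.
These have dimension $d-1$, so $d$ general hyperplanes have no common point on them.
By Bertini's theorem, $X=\Proj R$ is smooth.
So $R$ has an isolated singularity and is a normal domain.
It is rational because $a(R)=2a(T)+d<0$.

If $d$ is odd, then the reflexive square of $\omega_T$ is $T(-d)$.
By adjunction, $2K_X\sim(-2d+2d)H=0$, so $R$ is log canonical.
\end{proof}

\begin{example}
For $d=3$, the surface $X\subset\PP^8$ above has degree $16$ and satisfies $2K_X\sim0$ and $h^0(K_X)=h^1(\mathcal O_X)=0$.
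So it is an Enriques surface.
Here $h_R=(1+3t)^2$, which is the case $k=1$, $\alpha=\alpha'=\frac12$ of \eqref{eq:degree}.
It escapes the proof of Theorem~\ref{thm:klt} because $A=0$.
\end{example}

Both of our positive results depend on a grading.
We do not know the answer to the following question, even for quotients by non-abelian groups.

\begin{question}\label{q:klt}
Does every isolated log terminal singularity have only trivial semidualizing modules?
\end{question}

\end{document}
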